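\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vt}{\vartheta}

\title{Spectral determinants on boxes and a convex theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Francesconi and Rowlett studied the zeta-regularized determinant of the Laplacian on boxes of volume one. They showed that the cube is the only maximizer for periodic and Neumann boundary conditions, and that for Dirichlet conditions both the local and the global behavior change with the dimension. We give short proofs of these theorems, starting from the convexity of one theta function. No interval arithmetic or numerical tables are needed. The argument also settles their conjecture and the dimensions they left open: the Dirichlet determinant is unbounded in dimensions $3,\dots,23,25,27,29$, and in every other dimension the cube is its only maximizer.
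\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Let $\zeta(s)=\sum\lambda^{-s}$, where $\lambda$ runs through the positive Laplace eigenvalues of a compact manifold or a Euclidean box. This series continues meromorphically to the plane and is regular at the origin. Following Ray and Singer \cite{RS}, one sets
\[
\det\Delta=e^{-\zeta'(0)},
\]
and one calls $\zeta'(0)$ the spectral height. The search for the shapes that maximize $\det\Delta$ goes back to the work of Osgood, Phillips and Sarnak on surfaces \cite{OPS}.

Here the shapes are the boxes $(0,q_1)\times\dots\times(0,q_n)$, with periodic, Neumann or Dirichlet boundary conditions. Those of volume one form the set
\[
\cS_n=\{q\in(0,\infty)^n:\ q_1\cdots q_n=1\},
\]
and the cube is $\one=(1,\dots,1)$. In the plane the square is optimal, by Faulhuber \cite{F} in the periodic case and by Aldana and Rowlett \cite{AR} in the Dirichlet case. Francesconi and Rowlett \cite{FR} treated all dimensions. The six statements below are their main results, in their numbering, except that Theorem \ref{t:max} is stronger than its counterpart in \cite{FR}.

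\begin{thm}\label{t:torus}
Let $n\ge2$. The cube is the only maximizer of the periodic determinant on $\cS_n$.
\end{thm}

As noted in \cite{FR}, this also follows from the work of Montgomery \cite{M}. Closely related convexity results were obtained by Lim and Teo \cite{LT} for Epstein zeta functions, and by Faulhuber and Steinerberger \cite{FS} for theta functions.

\begin{thm}\label{t:neumann}
Let $n\ge2$. The cube is the only maximizer of the Neumann determinant on $\cS_n$.
\end{thm}

The Dirichlet case is the heart of the matter. Put $\cU=\{3,4,\dots,23\}\cup\{25,27,29\}$.

\begin{thm}[Unbounded determinant]\label{t:unbounded}
If $n\in\cU$, the supremum of the Dirichlet determinant on $\cS_n$ is infinite.
\end{thm}

\begin{thm}[Global maximum]\label{t:max}
If $n\ge2$ and $n\notin\cU$, the Dirichlet determinant attains its maximum on $\cS_n$ at the cube and nowhere else.
\end{thm}

In \cite{FR} a maximizer is shown to exist for $n\ge40$, and Conjecture 3.20 there predicts that it is the cube. The dimensions $24,26,28$ and $30,\dots,39$ were left open.

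\begin{thm}[Behavior near the cube]\label{t:local}
For odd $n$ with $3\le n\le23$, the cube is a strict local minimizer of the Dirichlet determinant on $\cS_n$. For all other $n\ge2$ it is a strict local maximizer.
\end{thm}

\begin{thm}\label{t:limit}
For each of the three boundary conditions, $\sup_{\cS_n}\det\Delta\to0$ as $n\to\infty$.
\end{thm}

Three observations shorten the proofs. First, a tangent line inequality for a convex theta function shows when the height is lowered by making two sides more equal. This gives Theorems \ref{t:torus} and \ref{t:max} without any study of degenerating boxes. Second, scale invariance reduces the Hessian at the cube to a single mixed derivative, so no alternating sum of Epstein zeta functions has to be evaluated. Third, the integrals in Theorems \ref{t:unbounded} and \ref{t:local} are all bounded by one moment sequence, which is automatically convex in $n$ and needs careful estimation only at $n=23$ and $n=29$. Together with one use of Jensen's inequality, this replaces the two numerical tables of \cite{FR}, the monotonicity analysis of $t\theta''/\theta'$, and the computation in interval arithmetic.

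Several ingredients are borrowed. The convexity of our theta function is a positivity statement of Chung and Newman, and we repeat the proof from \cite[\S2.2]{BPY}. Comparing two partial derivatives is Schur's classical device \cite[Ch.~3]{MOA}, and it is used for tori in \cite[App.~B]{FR}. We follow \cite{FR} in splitting the Mellin transform, in expanding the Neumann height over subtori, and in the growth estimate of Section \ref{s:limit}. The Hessian \eqref{e:hess} and the integrals $D_{n,1}$ and $D_{n,2}$ of \eqref{e:D} were found in \cite{FR} by other routes.

\subsection{Structure of the paper}
Section \ref{s:torus} contains an integral formula for the height, the comparison of two sides, and the proofs of Theorems \ref{t:torus} and \ref{t:neumann}. The Dirichlet theorems are proved in Section \ref{s:dir}, with the global ones in \S\ref{s:global} and the local one in \S\ref{s:local}. They use one lemma of explicit estimates, whose proof is Section \ref{s:est}. Theorem \ref{t:limit} is proved in Section \ref{s:limit}, and Section \ref{s:casimir} records a consequence for Casimir energies. None of the six proofs relies on a result of \cite{FR}.

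\subsection*{AI disclosure}
This paper was written by an AI system. No numerical software was run, and the decimal values in Section \ref{s:est} can be checked on a pocket calculator.

\section{Tori and Neumann boxes}\label{s:torus}

For $v>0$ define
\begin{equation}\label{e:theta}
\vt(v)=1+2\sum_{j\ge1}e^{-\pi j^2/v^2}=v+2v\sum_{j\ge1}e^{-\pi j^2v^2}.
\end{equation}
The two series agree by Poisson summation. The first shows that $\vt$ is smooth on $[0,\infty)$, with $\vt(0)=1$ and $\vt'(0)=0$. The second shows that $\vt(v)-v$ and its derivatives have Gaussian decay at infinity. We also write
\[
\psi=\vt-1,\qquad G(v)=\vt(v)-v\vt'(v)=4\pi v^3\sum_{j\ge1}j^2e^{-\pi j^2v^2}>0.
\]

\begin{lem}\label{l:convex}
The function $\vt$ is strictly convex. Consequently, for $v>0$,
\begin{equation}\label{e:basic}
0<\vt'<1,\qquad 0<\psi<v\vt'<v.
\end{equation}
\end{lem}

\begin{proof}
For $v\ge1$, every term of $\vt''(v)=4\pi v\sum_{j\ge1}j^2(2\pi j^2v^2-3)e^{-\pi j^2v^2}$ is positive. By \eqref{e:theta} we have $\vt(v)=v\vt(1/v)$, so $\vt''(v)=v^{-3}\vt''(1/v)$, which covers $v<1$. Now \eqref{e:basic} follows from $\vt'(0)=0$, $\vt'(\infty)=1$ and $\psi(0)=0$.
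\end{proof}

Let $\sigma=0,1,-1$ stand for the periodic, Neumann and Dirichlet conditions, respectively. For $n\ge1$ and any $q\in(0,\infty)^n$, set
\[
\Theta_q(v)=\prod_{i=1}^n\bigl(\vt(q_iv)+\sigma\bigr),\qquad
W_q(v)=\prod_{i=1}^n(q_iv+\sigma),\qquad c=(1+\sigma)^n-\sigma^n,
\]
and
\begin{equation}\label{e:H}
H(q)=H_\sigma(q)=\int_0^1(\Theta_q-W_q-c)\,\frac{dv}v+\int_1^\infty(\Theta_q-W_q)\,\frac{dv}v.
\end{equation}
The smooth function $\Theta_q-W_q$ equals $c$ at $v=0$. It has Gaussian decay together with its $q$-derivatives, locally uniformly in $q$. Thus $H$ is smooth, and we may differentiate under the integral sign. Moreover $H$ is symmetric in the $q_i$, and a change of variable gives
\begin{equation}\label{e:scale}
H(\lambda q)=H(q)-c\log\lambda,\qquad\lambda>0.
\end{equation}

\begin{lem}[The height]\label{l:height}
Let $(\alpha,\beta)=(4\pi,1)$ if $\sigma=0$ and $(\alpha,\beta)=(\pi,2^{-n})$ if $\sigma=\pm1$. Then, with $\gamma$ Euler's constant,
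\[
\zeta'(0)=2\beta H(q)+\beta c\,(\log\alpha-\gamma).
\]
In particular, maximizing the determinant is the same as minimizing $H$.
\end{lem}

\begin{proof}
By separation of variables, the heat trace at time $1/(\alpha v^2)$ is $\beta\Theta_q(v)$, and the kernel of $\Delta$ has dimension $\beta\Theta_q(0)$. Hence, for $\Re s>n/2$,
\[
\zeta(s)=\frac{2\beta\alpha^{-s}}{\Gamma(s)}\int_0^\infty\bigl(\Theta_q-\Theta_q(0)\bigr)\frac{dv}{v^{2s+1}}.
\]
If $W_q=\sum_{j=0}^nw_jv^j$, the integral equals
\[
\int_0^1\bigl(\Theta_q-\Theta_q(0)\bigr)\frac{dv}{v^{2s+1}}+\int_1^\infty(\Theta_q-W_q)\frac{dv}{v^{2s+1}}+\sum_{j=1}^n\frac{w_j}{2s-j}-\frac c{2s}.
\]
Both integrals here are entire in $s$, and at $s=0$ the sum is $-\int_0^1(W_q-W_q(0))\,dv/v$. So the expression is $-c/(2s)+H(q)+O(s)$. It remains to multiply by $2\beta\alpha^{-s}/\Gamma(s)=2\beta\bigl(s+(\gamma-\log\alpha)s^2\bigr)+O(s^3)$.
\end{proof}

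The next lemma is the source of all our global inequalities.

\begin{lem}[Comparison of two sides]\label{l:compare}
Let $n\ge2$, and write $\Pi=\prod_{i=3}^n(\vt(q_iv)+\sigma)$ and $P=\prod_{i=3}^n(q_iv+\sigma)$. Suppose that
\begin{equation}\label{e:crit}
\int_0^\infty\Bigl[\vt'(Lv)\bigl(G(v)+\sigma\bigr)\Pi-\sigma P\Bigr]dv>0
\end{equation}
for all $L>1$ and all $q_3,\dots,q_n\ge1$. Then $H(q)>H(\one)$ for every $q\in\cS_n\setminus\{\one\}$.
\end{lem}

\begin{proof}
Let $\delta=q_1\partial_{q_1}H-q_2\partial_{q_2}H$ and $f=\vt+\sigma>0$. At $q=(L,1,q_3,\dots,q_n)$, differentiating \eqref{e:H} gives
\[
\delta=\int_0^\infty\Bigl[\bigl(Lf'(Lv)f(v)-f'(v)f(Lv)\bigr)\Pi-\sigma(L-1)P\Bigr]dv.
\]
By convexity, $f(Lv)\le f(v)+(L-1)vf'(Lv)$ and $0<f'(v)\le f'(Lv)$. Therefore
\[
Lf'(Lv)f(v)-f'(v)f(Lv)\ge(L-1)f'(Lv)\bigl(f(v)-vf'(v)\bigr).
\]
Since $f-vf'=G+\sigma$, the hypothesis gives $\delta>0$. By \eqref{e:scale}, $\delta$ is scale invariant. Hence $\delta>0$ whenever $q_2$ is a shortest side and $q_1>q_2$.

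Now fix $R>1$, and let $q$ minimize $H$ on the compact set $\cS_n\cap[1/R,R]^n$. If $q\ne\one$, label the sides so that $q_1$ is longest and $q_2$ is shortest. For small $t>0$, replacing them by $e^{-t}q_1$ and $e^tq_2$ keeps us in the set and lowers $H$, a contradiction. So $\one$ is the only minimizer, for every $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torus}]
For $\sigma=0$ the integrand in \eqref{e:crit} is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:neumann}]
Expanding the products in \eqref{e:H} gives $H_1(q)=\sum_IH_0(q_I)$, where $I$ runs over the $2^n-1$ nonempty subsets of $\{1,\dots,n\}$ and $q_I=(q_i)_{i\in I}$. By Theorem \ref{t:torus} and \eqref{e:scale},
\[
H_0(q_I)\ge H_0(\one_I)-\frac1{|I|}\sum_{i\in I}\log q_i,
\]
with equality when $|I|=1$. Sum over $I$. By symmetry the logarithms add up to a multiple of $\log(q_1\cdots q_n)=0$, so $H_1(q)\ge H_1(\one)$. If $q\neq\one$, the inequality for $I=\{1,\dots,n\}$ is strict.
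\end{proof}

\section{Dirichlet boxes}\label{s:dir}

In this section $\sigma=-1$. The critical dimensions enter only through the integrals
\[
A_n=\int_0^\infty\psi^{n-2}G\,dv,\qquad J(a,b)=2\int_1^\infty(v-1)^av^be^{-\pi v^2}dv,
\]
and the following bounds, which are proved in Section \ref{s:est}.

\begin{lem}\label{l:est}
We have
\begin{align}
n(n-1)A_n&<1&&\text{for }3\le n\le23,\label{e:A23}\\
nA_n&<1&&\text{for }3\le n\le29,\label{e:A29}\\
n(n-1)J(n-2,1)&>1&&\text{for }n\ge31,\label{e:J31}\\
n(n-1)(n-2)J(n-3,2)&>1&&\text{for }n\ge24,\label{e:J24}\\
2\pi n(n-1)J(n-1,2)&>1&&\text{for }n\ge25.\label{e:J25}
\end{align}
\end{lem}

The parity of $n$ enters through the fundamental theorem of calculus. Since $\vt(0)=1$ and $\vt(v)-v$ decays rapidly, every polynomial $p$ satisfies $\int_0^\infty[p(\vt)\vt'-p(v)]\,dv=-\int_0^1p(v)\,dv$. In particular, for $n\ge2$,
\begin{align}
\int_0^\infty\bigl[\psi^{n-1}\vt'-(v-1)^{n-1}\bigr]dv&=\frac{(-1)^n}n,\label{e:ftc1}\\
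\int_0^\infty\bigl[\vt\psi^{n-2}\vt'-v(v-1)^{n-2}\bigr]dv&=-\frac{(-1)^n}{n(n-1)}.\label{e:ftc2}
\end{align}

\subsection{Long boxes and the global maximum}\label{s:global}
For $1\le k\le n-1$ let
\begin{equation}\label{e:D}
D_{n,k}=\int_0^\infty v^{k-1}\bigl[\psi^{n-k}-(v-1)^{n-k}\bigr]dv.
\end{equation}
This number governs the height of a box with $k$ very long sides and $n-k$ equal short ones. It turns out that these boxes decide the whole global problem.

\begin{prop}\label{p:dichotomy}
Let $n\ge2$.
\begin{enumerate}
\item[(a)] If $D_{n,k}<0$ for some $k$, then $H$ is unbounded below on $\cS_n$.
\item[(b)] If $D_{n,k}>0$ for all $k$, then $H(q)>H(\one)$ for every $q\in\cS_n\setminus\{\one\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $q$ have $k$ sides equal to $L\ge1$ and the others equal to $1$. Then
\[
L^{-k}\Theta_q=\bigl(\psi(Lv)/L\bigr)^k\psi(v)^{n-k},\qquad L^{-k}W_q=(v-1/L)^k(v-1)^{n-k},
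\]
and $v-1/L\le\psi(Lv)/L\le v$. On $(0,1)$ the first product is at most $v^n$, and $L^{-k}(W_q+c)$ is a polynomial with bounded coefficients and no constant term. On $(1,\infty)$ all $n$ factors of each product lie in $[0,v]$, and corresponding factors differ by at most $\vt(v)-v$, by \eqref{e:theta}. So there the products differ by at most $nv^{n-1}(\vt(v)-v)$. Dominated convergence in \eqref{e:H} now gives $L^{-k}H(q)\to D_{n,k}$ as $L\to\infty$. By \eqref{e:scale}, rescaling to volume one changes $H$ only by $O(\log L)$.

(b) We verify \eqref{e:crit}. By \eqref{e:basic} we have $1-G=v\psi'-\psi>0$ and $\vt'<1$, so the integrand is at least $P-(v\psi'-\psi)\Pi$. Since $q_i\ge1$ and $\psi'<1$,
\[
0<\psi(q_iv)\le\psi(v)+(q_i-1)v,\qquad q_iv-1=(v-1)+(q_i-1)v.
\]
Let $e_0=1$ and $e_1,\dots,e_{n-2}\ge0$ be the elementary symmetric functions of $q_3-1,\dots,q_n-1$. Multiplying out, and writing $m=n-k$, we see that the integral in \eqref{e:crit} is at least
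\begin{equation}\label{e:expand}
\sum_{k=1}^{n-1}e_{k-1}\int_0^\infty v^{k-1}\bigl[(v-1)^{m-1}-(v\psi'-\psi)\psi^{m-1}\bigr]dv.
\end{equation}
Any smooth function $g$ satisfies
\[
(v^kg^m)'=nv^{k-1}g^m+mv^{k-1}(vg'-g)g^{m-1}.
\]
Take $g=\psi$ and $g=v-1$, subtract, and integrate over $(0,\infty)$. The left side integrates to zero, so the $k$th integral in \eqref{e:expand} equals $\frac nmD_{n,k}>0$. Thus Lemma \ref{l:compare} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unbounded}]
Since $\psi<v<\vt$ and $0<\vt'<1$, both $\psi(1-\vt')$ and $v-\vt\vt'$ are smaller than $\vt-v\vt'=G$. For odd $n$ with $3\le n\le29$, \eqref{e:ftc1} and \eqref{e:A29} give
\[
D_{n,1}=\int_0^\infty\psi^{n-1}(1-\vt')\,dv-\frac1n\le A_n-\frac1n<0.
\]
For even $n$ with $4\le n\le22$, \eqref{e:ftc2} and \eqref{e:A23} give
\[
D_{n,2}=\int_0^\infty\psi^{n-2}(v-\vt\vt')\,dv-\frac1{n(n-1)}\le A_n-\frac1{n(n-1)}<0.
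\]
In both cases Proposition \ref{p:dichotomy}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
Here $n=2$, or $n\ge24$ is even, or $n\ge31$ is odd. By Proposition \ref{p:dichotomy}(b) it suffices to show that every $D_{n,k}$ is positive. By \eqref{e:theta} we have $\psi\ge v-1+2ve^{-\pi v^2}$. So if $m=n-k$ is odd, the integrand in \eqref{e:D} is positive. This covers $n=2$. If $m$ is even, we split the integral at $v=1$ and obtain
\[
\frac{D_{n,k}}m\ge J(m-1,k)-\frac1m\int_0^1v^{k-1}(1-v)^mdv
=J(m-1,k)-\frac1{n(n-1)\binom{n-2}{k-1}}.
\]
If $k=1$, then $n$ is odd, and the right side is positive by \eqref{e:J31}. Otherwise $2\le k\le n-2$, so that $J(m-1,k)\ge J(n-3,2)$ and $\binom{n-2}{k-1}\ge n-2$. The right side is then positive by \eqref{e:J24}.
\end{proof}

\subsection{The Hessian at the cube}\label{s:local}

\begin{proof}[Proof of Theorem \ref{t:local}]
Let $h(x)=H(e^{x_1},\dots,e^{x_n})$, so that $\cS_n$ becomes the hyperplane $\sum x_i=0$. By symmetry, the gradient of $h$ at $0$ is normal to this hyperplane, and the off-diagonal entries of the Hessian at $0$ have a common value $b$. By \eqref{e:scale}, every row of the Hessian sums to zero. On the hyperplane the Hessian is therefore $-nb$ times the identity. From \eqref{e:H},
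\[
b=\partial_{x_1}\partial_{x_2}h(0)=\int_0^\infty\bigl[v(\vt')^2\psi^{n-2}-v(v-1)^{n-2}\bigr]dv.
\]
Substituting $v\vt'=\vt-G$ and using \eqref{e:ftc2}, we find
\begin{equation}\label{e:hess}
-nb=\frac{(-1)^n+M(n)}{n-1},\qquad M(n)=n(n-1)\int_0^\infty\psi^{n-2}\vt'G\,dv>0.
\end{equation}
For even $n$ the Hessian is thus positive definite. For odd $n$ we use $\vt'<1$ and, on $(1,\infty)$, the bounds $v\vt'>\psi>v-1$ and $G>4\pi v^3e^{-\pi v^2}$. They give
\[
2\pi n(n-1)J(n-1,2)\le M(n)\le n(n-1)A_n.
\]
By \eqref{e:A23} and \eqref{e:J25}, the Hessian is negative definite for odd $n\le23$ and positive definite for odd $n\ge25$. The theorem follows from Lemma \ref{l:height}.
\end{proof}

\section{Elementary estimates for the critical dimensions}\label{s:est}

\begin{proof}[Proof of Lemma \ref{l:est}]
\emph{Lower bounds.} The mean values of $\log(v-1)$, $\log v$ and $\pi v^2$ over $[2.15,3]$ are
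\begin{gather*}
\frac{2\log2-1.15\log1.15}{0.85}-1>0.44,\qquad
\frac{3\log3-2.15\log2.15}{0.85}-1>0.94,\\
\frac{\pi(3^3-2.15^3)}{2.55}<21.02.
\end{gather*}
Since $\log1.7>0.53$, Jensen's inequality on this interval gives
\[
J(a,b)\ge\exp(0.44a+0.94b-20.5),\qquad a,b\ge0.
\]
This bound increases with $a$. So \eqref{e:J31}, \eqref{e:J24} and \eqref{e:J25} follow, respectively, from
\[
e^{6.8}<900<31\cdot30,\qquad e^{9.38}<12000<24\cdot23\cdot22,\qquad e^{8.06}<3200<2\pi\cdot25\cdot24.
\]

\emph{Upper bounds for $n=3,4,5$.} Applying $e^{-x}\le4e^{-2}x^{-2}$ to the first series in \eqref{e:theta} gives $\psi\le4\pi^2v^4/(45e^2)<v^4/8$. Integrating the series for $G$ term by term, with $\zeta_R$ the Riemann zeta function, we get
\[
A_n\le8^{2-n}\int_0^\infty v^{4n-8}G\,dv=\frac{2\,(2n-3)!\,\zeta_R(4n-6)}{8^{n-2}\pi^{2n-3}}.
\]
Hence $A_3<1/20$, $A_4<1/80$ and $A_5<1/150$, which proves \eqref{e:A23} for these $n$.

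\emph{Upper bounds for $n=23,29$.} The function $\vt(v)-v$ decreases, and it is below $0.0006$ at $v=5/3$. So $\psi<0.668$ on $[0,5/3]$, and this interval contributes at most $0.668^{18}A_5<10^{-5}$ to $A_n$. For $v\ge5/3$ we have $\psi\le1.001(v-1)$ and $G\le1.001\cdot4\pi v^3e^{-\pi v^2}$. Substituting $v=1+w^2$, we obtain
\[
A_n<10^{-5}+1.001^{28}\cdot8\pi\int_0^\infty e^{\phi(w)}dw,\qquad
\phi(w)=(2n-3)\log w+3\log v-\pi v^2.
\]
In the variable $w$ the exponent is uniformly concave. Indeed, $6w^2(1-w^2)<(1+w^2)^2$ because $7w^4-4w^2+1>0$, and so
\[
-\phi''=\frac{2n-3}{w^2}-\frac{6(1-w^2)}{(1+w^2)^2}+12\pi w^2+4\pi
\ge\frac{42}{w^2}+12\pi w^2+4\pi\ge2\sqrt{504\pi}+4\pi>92.
\]
Thus $\phi(w)\le\phi(w_0)+\phi'(w_0)(w-w_0)-46(w-w_0)^2$ for every $w_0>0$. Integrating this Gaussian bound over $\R$, and using $1.001^{28}\cdot8\pi\sqrt{\pi/46}<6.8$, we get
\[
A_n<10^{-5}+6.8\exp\Bigl(\phi(w_0)+\frac{\phi'(w_0)^2}{184}\Bigr).
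\]
For $n=23$ take $w_0^2=3/2$, where $\phi=-8.168\ldots$ and $(\phi')^2<0.2$. For $n=29$ take $w_0^2=7/4$, where $\phi=-5.334\ldots$ and $(\phi')^2<1.6$. Then
\[
A_{23}<10^{-5}+6.8e^{-8.16}<0.00196<\frac1{506},\qquad
A_{29}<10^{-5}+6.8e^{-5.32}<0.034<\frac1{29}.
\]

\emph{The remaining $n$.} Both $A_n$ and $e^{2(n-23)/23}A_n$ are convex functions of $n$, being integrals of exponentials in $n$ against a positive weight. The second is below $1/506$ at $n=5$ and at $n=23$, hence also in between. In this range
\[
n(n-1)\le506\,(n/23)^2\le506\,e^{2(n-23)/23},
\]
which completes the proof of \eqref{e:A23}. Finally, \eqref{e:A29} follows from \eqref{e:A23} for $n\le23$, and from $A_n\le\max(A_{23},A_{29})<1/29$ for $23\le n\le29$.
\end{proof}

\section{The determinant in large dimensions}\label{s:limit}

\begin{proof}[Proof of Theorem \ref{t:limit}]
By Theorems \ref{t:torus}, \ref{t:neumann} and \ref{t:max}, we need only consider the cube. For each $\sigma$, the mean value theorem gives
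\begin{align*}
\Theta_\one-W_\one-c&\ge\sigma^n-(v+\sigma)^n\ge-n2^{n-1}v&&\text{on }(0,1),\\
\Theta_\one-W_\one&\ge2nv(v-1)^{n-1}e^{-\pi v^2}&&\text{on }(1,\infty).
\end{align*}
Hence $H(\one)\ge n(3^{n-1}K-2^{n-1})$, where $K=2\int_4^\infty e^{-\pi v^2}dv>0$. In Lemma \ref{l:height} we have $2\beta\ge2^{1-n}$ and $|\beta c|\le1$. Therefore $\zeta'(0)\to+\infty$ as $n\to\infty$.
\end{proof}

\section{A consequence for the Casimir energy}\label{s:casimir}

The Dirichlet Casimir energy of a box is $\frac12\zeta(-\frac12)$. Its sign has long been studied in physics; see for example \cite{AW,LZ}. Francesconi and Rowlett \cite[\S3.1 and \S6]{FR} showed that a $d$-dimensional box of positive energy forces the determinant to be unbounded on $\cS_{d+1}$, and they found such a box whenever $d+1\in\cU$. They left the cases $d=23,25,27$ and $29\le d\le38$ open. Theorem \ref{t:max} excludes all of these. Combined with their results, it shows that a box of positive Dirichlet Casimir energy exists in dimension $d$ exactly when $2\le d\le22$ or $d\in\{24,26,28\}$.

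\end{document}
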